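\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\LS}{\mathcal{LS}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{A mode-by-mode proof of almost global existence\\
for Kirchhoff equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M.~Ghisi and M.~Gobbino proved that the life span of solutions to Kirchhoff
equations is lower semicontinuous, that solutions depend continuously on the
data as long as the limit solution exists, and that the dependence is
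Lipschitz at more regular data.

We obtain the three statements together, under the same assumptions, from the
energy estimate for a scalar oscillator and one Gronwall inequality for the
difference of two propagation speeds. The argument also gives an explicit
modulus of continuity.

The same oscillator estimate yields direct proofs of their growth estimates,
and of their lower bounds for the life span near finite dimensional, analytic
and quasi-analytic data.

\bigskip
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):}
35L90, 35L72, 35B30.
\end{abstract}

\section{Introduction}

Given a nonnegative self-adjoint operator $A$ on a real Hilbert space $H$, we
study the Cauchy problem
\begin{equation}
u''(t)+m\left(|A^{1/2}u(t)|^{2}\right)Au(t)=0,
\qquad u(0)=u_{0},\qquad u'(0)=u_{1},
\label{K}
\end{equation}
with a strictly hyperbolic nonlinearity, that is
\begin{equation}
m\in C^{1}([0,+\infty)),
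\qquad\qquad
\nu_{0}:=\inf_{\sigma\geq 0}m(\sigma)>0.
\label{hp:m}
\end{equation}
Kirchhoff's model of a vibrating string is the case where $m$ is affine and
$A=-\partial_{x}^{2}$ on an interval.

\paragraph{\textmd{\textit{Local and global existence results}}}

The local theory goes back to S.~Bernstein~\cite{Ber}. Its natural phase space
is
\[
X:=D(A^{3/4})\times D(A^{1/4}),
\]
where local well-posedness is proved by A.~Arosio and S.~Panizzi~\cite{AP}.
Solutions are global for analytic data~\cite{Ber} and for quasi-analytic
data~\cite{Nis,GG-qa}. For the special nonlinearity of Pohozaev, L.~Campos,
R.~Killip and M.~Vi\c{s}an~\cite{CKV} recently proved global well-posedness in
$X$. We are not aware of an answer to the global existence question for
general $m$ and general data in $X$.

\paragraph{\textmd{\textit{Almost global existence}}}

Data of size $\ep$ produce solutions that live for a time of order at least
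$\ep^{-2}$, and P.~Baldi and E.~Haus~\cite{BH1,BH2} obtained longer times on
the torus by normal form methods. In~\cite{GG}, M.~Ghisi and M.~Gobbino
replaced the null solution by an arbitrary one. Their main theorem
(Theorem~\ref{thm:lsc} below) says that the life span is lower semicontinuous
on $X$, with continuous dependence up to any time at which the limit solution
exists, and with a Lipschitz rate if the limit is more regular.

Their proof treats regular and rough limit solutions separately. In the rough
case it cuts the solutions at a frequency $\lambda$, estimates a mixed energy
with constants depending on $\lambda$, bounds the tails by a further argument,
and removes the cutoff through a double limit. A different route to the
qualitative statements is to iterate the local continuous dependence theorem
of~\cite{AP}, but this leaves all the estimates inside that theorem.

\paragraph{\textmd{\textit{Our contribution}}}

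Let $u$ and $v$ be two solutions, let $c_{u}$ and $c_{v}$ be the corresponding
coefficients in (\ref{K}), and let
\[
\delta(t):=\int_{0}^{t}|c_{u}(s)-c_{v}(s)|\,ds.
\]
Changing the coefficient from $c_{u}$ to $c_{v}$ moves a mode of frequency
$\lambda_{k}$ by at most a multiple of $\min\{1,\lambda_{k}\delta\}$ times its
initial amplitude. Inserted in the definition of $\delta$, this gives a linear
differential inequality for $\delta$ alone. Hence $\delta$ is bounded by a
multiple of the distance between the data, and it remains only to sum over the
modes.

\begin{itemize}
\item The whole proof of the main theorem of~\cite{GG} consists of
Lemma~\ref{lemma:osc}, Proposition~\ref{prop:stab} and
section~\ref{sec:lsc}. There is no cutoff and no distinction of cases, and
neither propagation of regularity nor conservation of energy is used. From the
local theory we take only the maximal solution and its blow-up alternative,
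and no form of continuous dependence.

\item We also reprove the other two theorems of~\cite{GG}, independently of the
first. For the lower bounds on the life span it is unnecessary to compare two
solutions: an a priori estimate on the perturbed solution is enough
(Proposition~\ref{prop:var}).
\end{itemize}

Several ingredients are borrowed. The oscillator estimate is classical. The
equation for the difference of two solutions and the continuation argument are
standard, and both appear in~\cite{GG}. Regarding the coefficient as the
unknown is customary in fixed point proofs for Kirchhoff equations (see for
example~\cite{MR}). Estimating a difference at low regularity and then
upgrading is also a familiar strategy, followed in~\cite{CKV} by means of
equicontinuity, and our majorants for the modes play the role of T.~Tao's
frequency envelopes~\cite{Tao}. Finally, the splitting in
Proposition~\ref{prop:var} and section~\ref{sec:growth} is the one devised
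in~\cite{GG-qa} for quasi-analytic solutions. What we add is the mode-by-mode
arrangement leading to estimate (\ref{th:stab}), and the observation that this
splitting tolerates a small perturbation in $X$.

\paragraph{\textmd{\textit{Structure of the paper}}}

Section~\ref{sec:statements} contains the notation and the three theorems. The
estimates are proved in section~\ref{sec:estimates}, and the theorems are read
off from them in section~\ref{sec:proofs}.

\section{Statements}\label{sec:statements}

The standing assumptions are those of~\cite{GG}: the function $m$ satisfies
(\ref{hp:m}), and $H$ has an orthonormal basis $\{e_{k}\}_{k\geq 1}$ with
$Ae_{k}=\lambda_{k}^{2}e_{k}$ and $\lambda_{k}\geq 0$. We quote only the
following result (see \cite[Theorem~2.1]{AP}, and the formulation in
\cite[section~2]{GG}).

\begin{thmbibl}[Maximal solutions]\label{thm:loc}
For every $(u_{0},u_{1})\in X$, problem (\ref{K}) has a unique maximal solution
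\[
u\in C^{0}\left([0,T_{*}),D(A^{3/4})\right)\cap
C^{1}\left([0,T_{*}),D(A^{1/4})\right),
\qquad 0<T_{*}\leq+\infty.
\]
If $T_{*}<+\infty$, then $|A^{1/4}u'(t)|^{2}+|A^{3/4}u(t)|^{2}$ is unbounded on
$[0,T_{*})$. The Hamiltonian $|u'|^{2}+M(|A^{1/2}u|^{2})$, where
$M(\sigma):=\int_{0}^{\sigma}m(s)\,ds$, is constant in time.
\end{thmbibl}

We call $T_{*}$ the \emph{life span} and denote it by $\LS(u_{0},u_{1})$. Sizes
are measured by
\[
E(z_{0},z_{1}):=|z_{1}|^{2}+|A^{1/4}z_{1}|^{2}+|A^{1/2}z_{0}|^{2}
+|A^{3/4}z_{0}|^{2},
\qquad
E_{z}(t):=E(z(t),z'(t)).
\]

The main theorem is \cite[Theorem~2.2]{GG}.

\begin{thm}[Life span and dependence on the data]\label{thm:lsc}
Let $(u_{0\ep},u_{1\ep})\to(u_{0},u_{1})$ in $X$ as $\ep\to 0^{+}$, and let
$u_{\ep}$ and $u$ be the corresponding maximal solutions.
\begin{enumerate}
\item \emph{(Lower semicontinuity).} We have
$\displaystyle\liminf_{\ep\to 0^{+}}\LS(u_{0\ep},u_{1\ep})\geq\LS(u_{0},u_{1})$.

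\item \emph{(Continuous dependence).} If $T<\LS(u_{0},u_{1})$, then
$E_{u_{\ep}-u}\to 0$ uniformly in $[0,T]$.

\item \emph{(Lipschitz rate).} If $T<\LS(u_{0},u_{1})$ and
$(u_{0},u_{1})\in D(A^{5/4})\times D(A^{3/4})$, then there is a constant $C$
such that, for all small $\ep$,
\[
E_{u_{\ep}-u}(t)\leq C\,E_{u_{\ep}-u}(0)\qquad\forall t\in[0,T].
\]
\end{enumerate}
\end{thm}

In particular, if $u$ is global then $\LS(u_{0\ep},u_{1\ep})\to+\infty$. This
is almost global existence around $u$.

For the other two results we write $\hat{z}_{k}:=\langle z,e_{k}\rangle$ and
$c_{u}(t):=m(|A^{1/2}u(t)|^{2})$, and we consider data in $X$ such that
\begin{equation}
\sum_{k}\lambda_{k}e^{\varphi(\lambda_{k})}
\left(\langle u_{1},e_{k}\rangle^{2}
+\lambda_{k}^{2}\langle u_{0},e_{k}\rangle^{2}\right)<+\infty.
\label{hp:phi}
\end{equation}
They are called \emph{analytic} if $\varphi(\sigma)=r_{0}\sigma$ with
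$r_{0}>0$, and \emph{quasi-analytic} if
$\varphi(\sigma)=\sigma/\log(2+\sigma)$. We set
\begin{gather*}
F_{\varphi}(t):=\sum_{k}\max\{1,\lambda_{k}\}e^{\varphi(\lambda_{k})}
\left(\hat{u}_{k}'(t)^{2}+c_{u}(t)\lambda_{k}^{2}\hat{u}_{k}(t)^{2}\right),\\
\mathcal{E}_{\alpha}(t):=|A^{\alpha}u'(t)|^{2}+|A^{\alpha+1/2}u(t)|^{2}.
\end{gather*}
The next statements contain \cite[Theorems~2.5 and~2.6]{GG}.

\begin{thm}[Growth of global solutions]\label{thm:growth}
For analytic or quasi-analytic data the solution to (\ref{K}) is global, and
there are positive constants $\beta$ and $B_{\alpha}$ such that the following
estimates hold for all $t\geq 0$ and $\alpha\geq 0$.
\begin{enumerate}
\item \emph{(Analytic data).}
\[
F_{\varphi}(t)\leq F_{\varphi}(0)\exp(e^{\beta t}),
\qquad
\mathcal{E}_{\alpha}(t)\leq B_{\alpha}e^{4\alpha\beta t}.
\]
\item \emph{(Quasi-analytic data).}
\[
F_{\varphi}(t)\leq F_{\varphi}(0)\exp(\exp(e^{\beta t})),
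\qquad
\mathcal{E}_{\alpha}(t)\leq B_{\alpha}\exp(e^{2\beta t}).
\]
\end{enumerate}
\end{thm}

\begin{thm}[Lower bounds for the life span]\label{thm:AGE}
Let $(u_{0},u_{1})$ be as in one of the three cases below. Then there is
$\kappa>0$ such that, whenever $0<\ep<1$ and $(v_{0},v_{1})\in X$ satisfies
$E(v_{0}-u_{0},v_{1}-u_{1})\leq\ep^{2}$, we have
\begin{enumerate}
\item $\LS(v_{0},v_{1})\geq\kappa|\log\ep|$, if $u_{0}$ and $u_{1}$ are finite
linear combinations of eigenvectors;
\item $\LS(v_{0},v_{1})\geq\kappa\log(1+|\log\ep|)$, if $(u_{0},u_{1})$ is
analytic;
\item $\LS(v_{0},v_{1})\geq\kappa\log\log(e+|\log\ep|)$, if $(u_{0},u_{1})$ is
quasi-analytic.
\end{enumerate}
\end{thm}

\section{Quantitative estimates}\label{sec:estimates}

We define the amplitude of the $k$-th mode of a function $z$, and a norm on
sequences, by
\[
[z]_{k}(t):=\left(\hat{z}_{k}'(t)^{2}
+\lambda_{k}^{2}\hat{z}_{k}(t)^{2}\right)^{1/2},
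\qquad\qquad
\|x\|^{2}:=\sum_{k}(1+\lambda_{k})x_{k}^{2}.
\]
Thus $E_{z}=\|[z]\|^{2}$ and $[y\pm z]_{k}\leq[y]_{k}+[z]_{k}$. If $u$ is a
solution, then $\hat{u}_{k}''+c_{u}\lambda_{k}^{2}\hat{u}_{k}=0$. Moreover,
$|A^{1/2}u|^{2}$ has the continuous derivative
$2\langle A^{1/4}u',A^{3/4}u\rangle$, so that $c_{u}$ is of class $C^{1}$ and
\begin{equation}
|c_{u}'|\leq\left|m'\left(|A^{1/2}u|^{2}\right)\right|
\sum_{k}\lambda_{k}[u]_{k}^{2}.
\label{est:c'}
\end{equation}

\begin{lemma}[One oscillator]\label{lemma:osc}
Let $y''+c\lambda^{2}y=f$ in $[0,S]$, with $f$ continuous, $c$ of class
$C^{1}$, and $\nu_{0}\leq c\leq C_{0}$. Set $G:=(y')^{2}+c\lambda^{2}y^{2}$ and
$V(t):=\int_{0}^{t}|c'|/c$. Then
\begin{equation}
G(t)^{1/2}\leq e^{V(t)/2}\left(G(0)^{1/2}+\int_{0}^{t}|f|\right)
\qquad\forall t\in[0,S].
\label{th:osc}
\end{equation}
The same holds with $(y')^{2}+\lambda^{2}y^{2}$ in place of $G$, if the
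right-hand side is multiplied by
$K_{0}:=(\max\{1,C_{0}\}/\min\{1,\nu_{0}\})^{1/2}$.
\end{lemma}

\begin{proof}
We have $G'=c'\lambda^{2}y^{2}+2fy'\leq V'G+2|f|G^{1/2}$. Hence, for every
$\tau>0$, the derivative of $(e^{-V}G+\tau)^{1/2}$ is at most $|f|$. Integrate
and let $\tau\to 0^{+}$. For the last assertion, note that $G$ lies between
$\min\{1,\nu_{0}\}$ and $\max\{1,C_{0}\}$ times $(y')^{2}+\lambda^{2}y^{2}$.
\end{proof}

In the rest of this section $u$ and $v$ are the maximal solutions with data
$(u_{0},u_{1})$ and $(v_{0},v_{1})$ in $X$, and
\[
w:=v-u,\qquad a_{k}:=[u]_{k}(0),\qquad b_{k}:=[w]_{k}(0),\qquad
d:=\|b\|=E_{w}(0)^{1/2}.
\]
The datum $(u_{0},u_{1})$ determines the function
\[
\omega(r):=\Bigl(\sum_{k}(1+\lambda_{k})\min\{1,r\lambda_{k}\}^{2}a_{k}^{2}
\Bigr)^{1/2}\qquad\forall r\geq 0.
\]
It is nondecreasing, and $\omega(r)\to 0$ as $r\to 0^{+}$ by dominated
convergence, since $\|a\|<+\infty$.

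\begin{prop}[Stability]\label{prop:stab}
For every $0<T<\LS(u_{0},u_{1})$ there are positive constants $\eta$ and
$\Gamma$, independent of $v$, such that $d\leq\eta$ implies
$\LS(v_{0},v_{1})>T$ and
\begin{equation}
E_{w}(t)^{1/2}\leq\Gamma\,(d+\omega(d))\qquad\forall t\in[0,T].
\label{th:stab}
\end{equation}
\end{prop}

\begin{proof}
Let $R:=1+\max_{[0,T]}E_{u}^{1/2}$, and let $C_{0}$ and $L$ be the maxima of
$m$ and $|m'|$ in $[0,R^{2}]$. We first prove the inequality in
(\ref{th:stab}) on any interval $[0,S]\subseteq[0,T]$ where $v$ exists and
$E_{w}\leq 1$.

\subparagraph{\textmd{\textit{Single modes}}}

In $[0,S]$ both $E_{u}$ and $E_{v}$ are at most $R^{2}$. Therefore $c_{u}$ and
$c_{v}$ take values in $[\nu_{0},C_{0}]$, and by (\ref{est:c'}) their
derivatives are bounded by $LR^{2}$. With
$K:=K_{0}\exp(LR^{2}T/(2\nu_{0}))\geq 1$, Lemma~\ref{lemma:osc} gives
$[u]_{k}\leq Ka_{k}$ and $[v]_{k}\leq K(a_{k}+b_{k})$, whence
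\begin{equation}
[w]_{k}\leq Kb_{k}+2Ka_{k}.
\label{est:trivial}
\end{equation}
We also apply the lemma to
\[
\hat{w}_{k}''+c_{v}\lambda_{k}^{2}\hat{w}_{k}
=(c_{u}-c_{v})\lambda_{k}^{2}\hat{u}_{k}.
\]
Since $\lambda_{k}^{2}|\hat{u}_{k}|\leq\lambda_{k}[u]_{k}\leq K\lambda_{k}a_{k}$,
we find
\begin{equation}
[w]_{k}(t)\leq Kb_{k}+K^{2}\delta(t)\lambda_{k}a_{k},
\qquad\text{where}\quad
\delta(t):=\int_{0}^{t}|c_{u}-c_{v}|.
\label{est:duhamel}
\end{equation}

\subparagraph{\textmd{\textit{Difference of the speeds}}}

From (\ref{est:duhamel}) and the Cauchy--Schwarz inequality
$\sum_{k}(1+\lambda_{k})x_{k}y_{k}\leq\|x\|\,\|y\|$ we obtain
\begin{align*}
\delta'
&\leq L\left|\langle A^{1/2}w,A^{1/2}(u+v)\rangle\right|
\leq L\sum_{k}[w]_{k}[u+v]_{k}\\
&\leq LK\sum_{k}\left(b_{k}+K\delta\lambda_{k}a_{k}\right)[u+v]_{k}
\leq 2LKR\,(d+KR\,\delta),
\end{align*}
because $\|b\|=d$, $\|a\|\leq R$ and $\|[u+v]\|\leq 2R$. As $\delta(0)=0$ and
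$KR\geq 1$, Gronwall's lemma yields $\delta\leq Nd$ with
$N:=\exp(2LK^{2}R^{2}T)$. The better of (\ref{est:trivial}) and
(\ref{est:duhamel}) now reads
\[
[w]_{k}\leq\Gamma\left(b_{k}+\min\{1,d\lambda_{k}\}\,a_{k}\right),
\qquad\Gamma:=2K^{2}N.
\]
Taking norms gives the inequality in (\ref{th:stab}) on $[0,S]$, and $\Gamma$
depends neither on $S$ nor on $v$.

\subparagraph{\textmd{\textit{Continuation}}}

Choose $\eta>0$ with $\Gamma(\eta+\omega(\eta))<1$, and let $d\leq\eta$. Then
$E_{w}(0)<1$. If $E_{w}$ reached the value $1$ at a first time $S\leq T$, what
we just proved would give $E_{w}(S)<1$. Hence $E_{w}<1$, and so
$E_{v}\leq R^{2}$, at all times in $[0,T]$ at which $v$ exists. The blow-up
alternative forces $\LS(v_{0},v_{1})>T$, and we can take $S=T$.
\end{proof}

The next estimate serves only for Theorems~\ref{thm:growth}
and~\ref{thm:AGE}.

\begin{prop}[Total variation of the speed]\label{prop:var}
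Let $\mu:[0,+\infty)\to[0,+\infty)$ be a continuous function such that
\begin{equation}
\sup_{s\geq 0}\ e^{s}\sum_{\lambda_{k}>\mu(s)}\lambda_{k}a_{k}^{2}<+\infty,
\label{hp:tail}
\end{equation}
and set
\[
\Phi(x):=\int_{0}^{x}\frac{ds}{1+\mu(s)},
\qquad\qquad
V(t):=\int_{0}^{t}\frac{|c_{v}'|}{c_{v}}.
\]
There is $\gamma>0$, independent of $v$, such that the following hold whenever
$d\leq 1$ (with $|\log 0|:=+\infty$).
\begin{enumerate}
\item If $t<\LS(v_{0},v_{1})$ and $V(t)\leq 2|\log d|$, then
$\Phi(V(t))\leq\gamma t$.
\item $\LS(v_{0},v_{1})\geq\Phi(2|\log d|)/\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
We write $C$ for constants that depend only on $m$, $\mu$ and $(u_{0},u_{1})$.
Since $d\leq 1$ and $M(\sigma)\geq\nu_{0}\sigma$, conservation of the
Hamiltonian bounds $|v'|$ and $|A^{1/2}v|$, and hence also $c_{v}$ and
$|m'(|A^{1/2}v|^{2})|$. Together with Lemma~\ref{lemma:osc}, this gives
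\begin{equation}
\sum_{k}[v]_{k}^{2}\leq C,
\qquad\qquad
[v]_{k}^{2}\leq Ce^{V}(a_{k}^{2}+b_{k}^{2})
\label{est:two}
\end{equation}
on the whole life span. In (\ref{est:c'}) we use the first bound for
$\lambda_{k}\leq\mu(V)$, and the second one for $\lambda_{k}>\mu(V)$. By
(\ref{hp:tail}) the result is
\[
V'\leq C\mu(V)
+Ce^{V}\Bigl(\sum_{\lambda_{k}>\mu(V)}\lambda_{k}a_{k}^{2}+d^{2}\Bigr)
\leq C\left(1+\mu(V)+d^{2}e^{V}\right).
\]
Thus $(\Phi\circ V)'$ is bounded by a constant $\gamma$ as long as
$d^{2}e^{V}\leq 1$. Since $V$ is nondecreasing and $V(0)=0$, this proves~(1).

If the life span is finite, then $V$ is unbounded, because
$E_{v}\leq Ce^{V}$ by (\ref{est:two}). So $V$ attains every finite value $x$
with $0\leq x\leq 2|\log d|$, and (1) gives
$\Phi(x)\leq\gamma\LS(v_{0},v_{1})$. This proves~(2).
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:lsc}}\label{sec:lsc}

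Fix $0<T<\LS(u_{0},u_{1})$. Since $d_{\ep}:=E_{u_{\ep}-u}(0)^{1/2}\to 0$,
Proposition~\ref{prop:stab} applies to $v=u_{\ep}$ for all small $\ep$. Thus
$\LS(u_{0\ep},u_{1\ep})>T$ eventually, which is~(1) because $T$ is arbitrary.
Statement~(2) follows from (\ref{th:stab}) and $\omega(d_{\ep})\to 0$.
Statement~(3) follows from (\ref{th:stab}) and
\[
\omega(r)^{2}\leq r^{2}\sum_{k}(1+\lambda_{k})\lambda_{k}^{2}a_{k}^{2},
\]
where the series converges when
$(u_{0},u_{1})\in D(A^{5/4})\times D(A^{3/4})$.\qed

\begin{rmk}[Intermediate rates]
Let $0<\theta<1$ and
$(u_{0},u_{1})\in D(A^{3/4+\theta/2})\times D(A^{1/4+\theta/2})$. From
$\min\{1,x\}\leq x^{\theta}$ we get $\omega(r)=O(r^{\theta})$. Hence
(\ref{th:stab}) also gives the H\"older estimate
$E_{u_{\ep}-u}(t)\leq C\,E_{u_{\ep}-u}(0)^{\theta}$ in $[0,T]$ for small $\ep$.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:growth}}\label{sec:growth}

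Both weights $\varphi$ are increasing homeomorphisms of $[0,+\infty)$. By
(\ref{hp:phi}), the function $\mu:=\varphi^{-1}$ satisfies (\ref{hp:tail}),
because $e^{s}\leq e^{\varphi(\lambda_{k})}$ whenever
$\lambda_{k}>\varphi^{-1}(s)$.

In the analytic case $\varphi^{-1}(s)=s/r_{0}$, and therefore
\begin{equation}
\Phi(x)\geq\min\{1,r_{0}\}\log(1+x).
\label{est:Phi-an}
\end{equation}
In the quasi-analytic case, let $s=\varphi(\sigma)$. From $\log x\leq\sqrt{x}$
we get $s\geq\sqrt{2+\sigma}-\sqrt{2}$, and so
$\varphi^{-1}(s)=s\log(2+\sigma)\leq 2s\log(e+s)$. Therefore
\begin{equation}
\Phi(x)\geq\int_{0}^{x}\frac{ds}{2(e+s)\log(e+s)}
=\frac{1}{2}\log\log(e+x).
\label{est:Phi-qa}
\end{equation}

Apply Proposition~\ref{prop:var} with $v=u$, so that $d=0$. As $\Phi$ is
unbounded, $u$ is global, and $\Phi(V(t))\leq\gamma t$ for all $t\geq 0$. For a
suitable $\beta>0$ we conclude, in the two cases respectively, that
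\begin{equation}
1+V(t)\leq e^{\beta t},
\qquad\qquad
e+V(t)\leq\exp(e^{\beta t}).
\label{est:V}
\end{equation}
Applying (\ref{th:osc}) to each mode we obtain
$F_{\varphi}(t)\leq e^{V(t)}F_{\varphi}(0)$, and the bounds on $F_{\varphi}$
follow.

For $\mathcal{E}_{\alpha}$ we split at the frequency
$\rho:=\varphi^{-1}(2V(t))$, above which
$e^{V(t)}\leq e^{\varphi(\lambda_{k})/2}$. By (\ref{est:two}),
\[
\mathcal{E}_{\alpha}(t)=\sum_{k}\lambda_{k}^{4\alpha}[u]_{k}(t)^{2}
\leq C\rho^{4\alpha}
+C\sum_{k}\lambda_{k}^{4\alpha}e^{\varphi(\lambda_{k})/2}a_{k}^{2}
\leq C_{\alpha}(1+\rho)^{4\alpha}.
\]
The last series converges because $\sigma^{4\alpha}e^{-\varphi(\sigma)/2}$ is
bounded and $\sum_{k}e^{\varphi(\lambda_{k})}a_{k}^{2}<+\infty$. In the
analytic case (\ref{est:V}) gives $1+\rho\leq Ce^{\beta t}$, as required. In
the quasi-analytic case it gives
$1+\rho\leq C(e+V(t))^{2}\leq C\exp(2e^{\beta t})$, and we conclude with
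$8\alpha e^{\beta t}\leq 16\alpha^{2}+e^{2\beta t}$.\qed

\subsection{Proof of Theorem~\ref{thm:AGE}}

Here $d\leq\ep<1$, so Proposition~\ref{prop:var} gives
$\LS(v_{0},v_{1})\geq\Phi(|\log\ep|)/\gamma$ for any $\mu$ satisfying
(\ref{hp:tail}). In case~(1) there is $\Lambda\geq 0$ such that $a_{k}=0$
whenever $\lambda_{k}>\Lambda$. We take $\mu\equiv\Lambda$, for which
$\Phi(x)=x/(1+\Lambda)$. In cases~(2) and~(3) we take $\mu=\varphi^{-1}$, and
use (\ref{est:Phi-an}) and (\ref{est:Phi-qa}).\qed

\end{document}
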